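\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}

\title{Hot spots at the poles of convex solids of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35P05; Secondary 35B38, 35B50, 52A20.}
\keywords{Hot spots, Neumann eigenfunctions, convex bodies, solids of revolution, maximum modulus.}

\begin{document}
\begin{abstract}
On a bounded convex solid of revolution in $\R^n$, $n\ge3$, every
rotation-invariant first positive Neumann eigenfunction attains its
maximum modulus only on the boundary. Unless the solid is a cylinder,
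the maximum is attained only at the poles. No reflection symmetry,
boundary smoothness, or simplicity is assumed. In $\R^3$ the result
covers every first positive eigenfunction as soon as the diameter is
at least $1.71$ times the width. The proof combines a rigidity theorem
for maxima off the axis with a cylindrical Bessel comparison on the axis.
\end{abstract}
\maketitle

\section{Introduction and main results}

According to the hot spots conjecture, the slowest nonconstant mode of
an insulated body takes its extreme values on the boundary. For simply
connected planar domains this is now a theorem. OpenAI \cite{OAI}
treated smooth domains, and Li \cite{Li} treated H\"older domains.
Both proofs depend on conformal mapping. In higher dimensions simple
connectivity is not enough \cite{AB}, and in large dimensions neither
is convexity \cite{dDP}. For convex bodies in $\R^3$, the case of a
physical solid, we know of no published proof or counterexample.

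We prove the maximum-modulus form of the conjecture for
rotation-invariant eigenfunctions on convex solids of revolution, in
every dimension. We also locate the maximum exactly.

Let $n\ge3$. Write $x=(y,z)\in\R^{n-1}\times\R$ and $r=|y|$. A
\emph{convex solid of revolution} is a bounded convex open set
$\Omega\subset\R^n$ invariant under all maps $(y,z)\mapsto(Ay,z)$ with
$A\in O(n-1)$. It meets the axis $\{y=0\}$ in an open segment
$z_-<z<z_+$, whose endpoints are the \emph{poles}. Its radius is
$R=\sup_\Omega r$, and its width is $2R$. We call $\Omega$ a
\emph{cylinder} if $\Omega=\{r<R,\ z_-<z<z_+\}$. A function is
\emph{invariant} if it depends only on $(r,z)$.

Let $0=\mu_1<\mu_2\le\cdots$ be the Neumann eigenvalues of $\Omega$.
Put $\mu=\mu_2$ and
\[
 E_\mu=\Bigl\{u\in H^1(\Omega;\R):
 \int_\Omega\nabla u\cdot\nabla\eta=\mu\int_\Omega u\eta
 \ \text{ for all }\eta\in H^1(\Omega)\Bigr\}.
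\]
Eigenfunctions are real analytic in $\Omega$. By
Proposition~\ref{prop:gradient} they are Lipschitz on $\overline\Omega$.

\begin{theorem}[Maximum modulus at the poles]\label{thm:main}
Let $\Omega\subset\R^n$ be a convex solid of revolution, and let
$u\in E_\mu$ be nonzero and invariant. Then
\begin{equation}\label{eq:main}
 |u(x)|<\max_{\partial\Omega}|u|\qquad(x\in\Omega).
\end{equation}
More precisely:
\begin{enumerate}
\item[(i)] Either $|u|$ attains its maximum over $\overline\Omega$ only
at one or both poles, or $\Omega$ is a cylinder and $u$ is a multiple of
$\cos\bigl(\pi(z-z_-)/(z_+-z_-)\bigr)$.
\item[(ii)] No point of $\Omega$ on the axis is a local maximum or a
local minimum of $u$.
\end{enumerate}
\end{theorem}

Invariance is automatic once the solid is moderately elongated. Let
$j_{\alpha,1}$ be the first positive zero of the Bessel function
$J_\alpha$. Let $p_n>0$ be such that $p_n^2$ is the first positive
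Neumann eigenvalue of the unit ball in $\R^{n-1}$.

\begin{corollary}[Elongated solids]\label{cor:long}
Let $\Omega\subset\R^n$ be a convex solid of revolution with
\begin{equation}\label{eq:long}
 \frac{\operatorname{diam}\Omega}{2R}>\frac{j_{(n-2)/2,1}}{p_n}.
\end{equation}
For $n=3$ this holds whenever the diameter is at least $1.71$ times the
width. Then Theorem~\ref{thm:main} applies to every nonzero $u\in E_\mu$.

Suppose in addition that $\Omega$ is not a cylinder. Let $T(t,\cdot)$
solve the Neumann heat equation, with $L^2$ initial data of mean $m$
that are not orthogonal to $E_\mu$. As $t\to\infty$, the points that
maximize $|T(t,\cdot)-m|$ accumulate only at the poles.
\end{corollary}

These results fall short of the full conjecture, even for solids of
revolution. They control the larger of $\max u$ and $-\min u$. For the
smaller one we prove only that an interior extremum would have to lie
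off the axis. We do not treat the non-invariant eigenfunctions that can
occur when \eqref{eq:long} fails.

\subsection{Background and earlier results}

The conjecture goes back to Rauch; see \cite{BB} for its history and its
several formulations. The convex version appears in Kawohl's book
\cite{Kawohl}. Jerison and Nadirashvili \cite{JN} proved it for planar
convex domains with two axes of symmetry.

Earlier positive results in higher dimensions use further structure.
Chen, Li, and Wang \cite{CLW} studied rotationally symmetric domains
that are also symmetric under $z\mapsto-z$. They proved monotonicity of
the lowest eigenfunction odd in $z$. Kennedy and Rohleder \cite{KR}
treated analogues of lip domains and certain symmetric domains. Dai,
Sun, and Zhang \cite{DSZ} treated thin tubes, thin layers, and
perturbations of the ball. Theorem~\ref{thm:main} allows an arbitrary
convex profile, with ends of different shapes, corners, and flat faces.
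Its proof does not show or use monotonicity of $u$.

The closest earlier work is that of Deng, Jiang, and Yang \cite{DJY},
who proved \eqref{eq:main} for convex planar domains. They compare $u$
with a cosine in the strip between an interior maximum and the nearest
supporting line. The Li--Yau gradient estimate \cite{LY} supplies the
boundary data for this comparison. For $n\ge3$, the same estimate at an
isolated maximum gives the cosine bound only along a line, which cannot
bound a region. Our starting point is that a maximum of an invariant
function off the axis lies on a whole sphere of maxima. The bound then
holds on a cylindrical hypersurface. Section~\ref{sec:gradient} follows
\cite[Section~2]{DJY}. Section~\ref{sec:rigidity} adapts the test
function argument of \cite[Section~3]{DJY} to this geometry.

On the axis we compare $u$ with a Bessel function and count sign
components. This idea is due to Miyamoto \cite{Miyamoto}. His comparison
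function is radial about the critical point, which restricts the
diameter of the domain. Ours is radial about the axis, so only $R$
matters, and the required bound on $R$ always holds.

\subsection{The rigidity theorem}

The step off the axis applies to eigenfunctions of any index. Put
\begin{equation}\label{eq:An}
 A_n=\frac{(n+1)(n+2)}{n}.
\end{equation}

\begin{theorem}[Rigidity off the axis]\label{thm:rigidity}
Let $u$ be a nonzero invariant Neumann eigenfunction, with eigenvalue
$\lambda>0$, on a convex solid of revolution $\Omega\subset\R^n$. Suppose
that $|u|$ attains its maximum $M$ at a point
$(y_0,z_0)\in\overline\Omega$ with
\[
 0<\lambda|y_0|^2\le A_n.
\]
Then $\Omega$ is a cylinder and
$u=\pm M\cos\bigl(\sqrt\lambda\,(z-z_0)\bigr)$.
\end{theorem}

The point $(y_0,z_0)$ may lie on the boundary. This is why
Theorem~\ref{thm:main} also excludes boundary points other than the poles.

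\subsection{Outline of the proof}

Section~\ref{sec:geometry} records two inequalities for the normal and
proves $\mu R^2\le A_n$. Thus Theorem~\ref{thm:rigidity} applies to a
first positive eigenfunction at every maximum off the axis.
Section~\ref{sec:gradient} proves the gradient estimate without boundary
regularity. Section~\ref{sec:rigidity} proves
Theorem~\ref{thm:rigidity} by showing that a sphere of maxima forces $u$
to be maximal on the flat ball it spans. Section~\ref{sec:axis} excludes
extrema on the open axis and completes the proofs.

\section{Convex solids of revolution}\label{sec:geometry}

A bounded convex domain is Lipschitz, so its outward unit normal $\nu$
exists almost everywhere. By invariance, at such a point with $y\ne0$,
\[
 \nu=\Bigl(\nu_r\frac{y}{|y|},\,\nu_z\Bigr).
\]

\begin{lemma}\label{lem:normal}
Let $(y_0,z_0)\in\overline\Omega$ and $r_0=|y_0|$. Almost everywhere on
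$\partial\Omega$,
\begin{equation}\label{eq:normal}
 \nu_r\ge0,\qquad (z-z_0)\nu_z\ge(r_0-r)\nu_r.
\end{equation}
\end{lemma}
\begin{proof}
For $x=(y,z)\in\partial\Omega$, convexity gives $(x-x')\cdot\nu\ge0$ for
all $x'\in\overline\Omega$. The points $(0,z)$ and $(r_0y/|y|,z_0)$ both
belong to $\overline\Omega$. They give the first and the second
inequality, respectively.
\end{proof}

\begin{lemma}[A bound for the radius]\label{lem:radius}
Every convex solid of revolution satisfies $\mu R^2\le A_n$.
\end{lemma}
\begin{proof}
Let $\ell(r)$ be the length of a chord of $\Omega$ parallel to the axis
and at distance $r$ from it. The function $\ell$ is positive and concave
on $[0,R)$. Hence $\ell(r)/(R-r)$ is nondecreasing. Apply Chebyshev's
integral inequality to this function and to $r^2$, with the measure
$(R-r)r^{n-2}\,dr$. It gives
\[
 \frac{\int_0^R\ell(r)r^n\,dr}{\int_0^R\ell(r)r^{n-2}\,dr}
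 \ge\frac{\int_0^R(R-r)r^n\,dr}{\int_0^R(R-r)r^{n-2}\,dr}
 =\frac{n(n-1)}{(n+1)(n+2)}R^2.
\]
The coordinate $y_1$ has mean zero. The variational principle therefore
gives
\[
 \mu\le\frac{|\Omega|}{\int_\Omega y_1^2}
 =(n-1)\frac{\int_0^R\ell(r)r^{n-2}\,dr}{\int_0^R\ell(r)r^n\,dr}
 \le\frac{A_n}{R^2}.\qedhere
\]
\end{proof}

\section{The gradient estimate}\label{sec:gradient}

No symmetry is used in this section. Define
\[
 c(\sigma)=\cos\bigl(\min\{\sqrt\sigma,\pi\}\bigr)\qquad(\sigma\ge0).
\]
On $(0,\pi^2]$ the derivative $c'(\sigma)=-\sin\sqrt\sigma/(2\sqrt\sigma)$
increases to $0$. Thus $c$ is convex on $[0,\infty)$.

\begin{proposition}\label{prop:gradient}
Let $u$ be a nonzero Neumann eigenfunction with eigenvalue $\lambda>0$ on
a bounded convex domain $\Omega\subset\R^n$. Then $u$ is Lipschitz on
$\overline\Omega$. If $M=\max|u|$ and $u(x_*)=M$ at some
$x_*\in\overline\Omega$, then
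\begin{equation}\label{eq:cosine}
 u(x)\ge M\,c\bigl(\lambda|x-x_*|^2\bigr)\qquad(x\in\overline\Omega).
\end{equation}
\end{proposition}

This is the classical estimate of Li and Yau. We include the passage to
nonsmooth domains, which is carried out for $n=2$ in \cite{DJY}.

\begin{lemma}\label{lem:bernstein}
Let $K$ be a smooth bounded convex domain, and let
$w\in C^\infty(\overline K)$ satisfy $\partial_\nu w=0$. For
$a>\lambda>0$ and $f=\Delta w+\lambda w$,
\[
 |\nabla w|^2+aw^2\le a\|w\|_\infty^2+
 \frac{\|\nabla w\|_\infty\|\nabla f\|_\infty+a\|w\|_\infty\|f\|_\infty}
 {a-\lambda}.
\]
\end{lemma}
\begin{proof}
Let $q$ maximize $P=|\nabla w|^2+aw^2$ over $\overline K$. On
$\partial K$ we have
$\partial_\nu P=-2\,\mathrm{II}(\nabla w,\nabla w)\le0$, where
$\mathrm{II}\ge0$ is the second fundamental form. So $\nabla P(q)=0$ even
if $q\in\partial K$. Taylor's formula along inward directions then gives
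$D^2P(q)\le0$.

If $\nabla w(q)=0$, then $P(q)\le a\|w\|_\infty^2$. Otherwise
$\nabla P(q)=0$ shows that $-aw(q)$ is an eigenvalue of $D^2w(q)$. Hence
$|D^2w|^2\ge a^2w^2$ at $q$, and there
\[
 0\ge\tfrac12\Delta P
 =|D^2w|^2+\nabla w\cdot\nabla\Delta w+a|\nabla w|^2+aw\Delta w
 \ge(a-\lambda)P+\nabla w\cdot\nabla f+awf.
\]
In both cases the stated bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gradient}]
Assume $0\in\Omega$, and choose smooth convex domains with
$\Omega\subset\Omega_k\subset(1+1/k)\Omega$. They satisfy a uniform cone
condition. Each Neumann eigenvalue of $\Omega_k$ therefore converges to
the eigenvalue of $\Omega$ with the same index
\cite[Section~2.3]{Henrot}. Let $\lambda_{j,k}$, $1\le j\le d$, be those
that converge to $\lambda$, where $d$ is the multiplicity of $\lambda$.
Let $\phi_{j,k}$ be corresponding orthonormal eigenfunctions.

Lemma~\ref{lem:bernstein} with $f=0$ gives
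$\|\nabla\phi_{j,k}\|_\infty\le\lambda_{j,k}^{1/2}\|\phi_{j,k}\|_\infty$.
Consequently $|\phi_{j,k}|\ge\frac12\|\phi_{j,k}\|_\infty$ on the
intersection of $\Omega_k$ with a ball of fixed radius centered in
$\overline{\Omega_k}$. By convexity, the volume of this intersection is
bounded below independently of $k$. The normalization now bounds the
$\phi_{j,k}$ and their gradients uniformly.

Along a subsequence, the $\phi_{j,k}$ converge uniformly on
$\overline\Omega$ and weakly in $H^1(\Omega)$ to Lipschitz functions
$\phi_j$. Since $|\Omega_k\setminus\Omega|\to0$, the limits are
orthonormal. They satisfy the weak eigenvalue equation against
$C_c^\infty(\R^n)$, and by density against $H^1(\Omega)$. So they form a
basis of the eigenspace.

Write $u=\sum_jb_j\phi_j$ and put $w_k=\sum_jb_j\phi_{j,k}$. Then
$w_k\to u$ uniformly on $\overline\Omega$, and the uniform Lipschitz bound
gives $\|w_k\|_{L^\infty(\Omega_k)}\to M$. Moreover,
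\[
 \Delta w_k+\lambda w_k=\sum_jb_j(\lambda-\lambda_{j,k})\phi_{j,k}
\]
tends to zero in the $C^1(\overline{\Omega_k})$ norm. Fix $a>\lambda$ and
$M'>M$. For large $k$, Lemma~\ref{lem:bernstein} gives
$|\nabla w_k|^2\le a(M'^2-w_k^2)$. Thus $\arccos(w_k/M')$ is
$\sqrt a$-Lipschitz on the convex set $\Omega_k$. Let $k\to\infty$, and
then $M'\downarrow M$ and $a\downarrow\lambda$. We find that
$\arccos(u/M)$ is $\sqrt\lambda$-Lipschitz on $\overline\Omega$. It
vanishes at $x_*$, which proves \eqref{eq:cosine}.
\end{proof}

\section{Maxima off the axis}\label{sec:rigidity}

This section proves Theorem~\ref{thm:rigidity}. After scaling and a
change of sign, assume
\[
 \lambda=1,\qquad u(y_0,z_0)=M=1,\qquad 0<r_0^2\le A_n,
\]
where $r_0=|y_0|$. Put $t=z-z_0$ and $s=r_0-r$, and define
\[
 W=\Omega\cap\{r<r_0,\ |t|<\pi\},\qquad
 \Gamma=\partial\Omega\cap\{r<r_0,\ |t|<\pi\}.
\]
The set $W$ is open, convex, and nonempty. On $\overline W$ let
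\[
 \zeta=(\cos t-u)_+.
\]
We shall show that $\zeta=0$.

By invariance, $u=1$ on the whole sphere $\{r=r_0,\ t=0\}$. The squared
distance from a point to this sphere is $s^2+t^2$. Hence
\eqref{eq:cosine} gives $u\ge c(t^2+s^2)$. Using $c\ge-1$ and the
convexity of $c$, we obtain on $\overline W$
\begin{equation}\label{eq:zeta}
 \zeta\le1+\cos t,\qquad
 \zeta\le c(t^2)-c(t^2+s^2)\le s^2\,\frac{\sin|t|}{2|t|}.
\end{equation}
The last quotient is read as $1/2$ at $t=0$. In particular, $\zeta$
vanishes where $r=r_0$ or $|t|=\pi$. Thus
\begin{equation}\label{eq:zeta-zero}
 \zeta=0\quad\text{on }\partial W\setminus\Gamma.
\end{equation}

\subsection{A concave weight}

Set
\[
 g(\rho)=1-\tfrac32\rho^2+\tfrac12\rho^3,\qquad
 H=g(r/r_0)\cos(t/2).
\]
On $[0,1]$ the function $g$ is decreasing and concave, with $g(0)=1$ and
$g(1)=0$. The function $H$ is $C^2$ on $\R^n$. It is positive on
$W\cup\Gamma$ and vanishes where $r=r_0$ or $|t|=\pi$.

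\begin{lemma}\label{lem:bulk}
We have $-\Delta H-H>0$ in $W$.
\end{lemma}
\begin{proof}
Put $\rho=r/r_0$. Since $\Delta r^2=2(n-1)$ and $\Delta r^3=3nr$,
\[
 -\Delta H-H=
 \Bigl(\frac{3(n-1)-\frac32n\rho}{r_0^2}-\frac34g(\rho)\Bigr)\cos(t/2).
\]
As $r_0^2\le A_n$, it suffices to show that
\[
 F_n(\rho)=3(n-1)-\tfrac32n\rho-\tfrac34A_ng(\rho)>0
 \qquad(0\le\rho\le1).
\]
For $n=3$ we have $A_3=20/3$ and $2F_3=2-9\rho+15\rho^2-5\rho^3$. On
$[0,\frac12]$ this is at least $2-9\rho+\frac{25}2\rho^2$, whose
discriminant is $-19$. On $[\frac12,1]$ the derivative
$-9+30\rho-15\rho^2$ is positive. So $F_3>0$. Finally,
$A_{n+1}-A_n<1$ gives $F_{n+1}-F_n\ge\frac32-\frac34>0$.
\end{proof}

\subsection{The boundary inequality}

\begin{lemma}\label{lem:boundary}
Almost everywhere on $\Gamma$,
\[
 H\nu_z\sin t+\zeta\,\partial_\nu H\ge0.
\]
\end{lemma}
\begin{proof}
On $\Gamma$ we have $s>0$, and \eqref{eq:normal} gives
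$t\nu_z\ge s\nu_r\ge0$. If $t=0$, then $\nu_r=0$ and both terms vanish.
Otherwise put $\tau=|t|\in(0,\pi)$. Then
\[
 \nu_z\sin t=|\nu_z|\sin\tau,\qquad 0\le\nu_r\le\frac{\tau|\nu_z|}{s}.
\]
Concavity and $g(1)=0$ give $|g'(\rho)|(1-\rho)\le g(\rho)$. Therefore
\[
 -\partial_\nu H
 =\frac{|g'(\rho)|}{r_0}\cos\frac t2\;\nu_r
   +\frac{g(\rho)}2\sin\frac\tau2\;|\nu_z|
 \le H|\nu_z|\Bigl(\frac{\tau}{s^2}+\frac12\tan\frac\tau2\Bigr).
\]
The two bounds in \eqref{eq:zeta} give
\[
 \zeta\,\frac{\tau}{s^2}\le\frac{\sin\tau}2,\qquad
 \frac\zeta2\tan\frac\tau2
 \le\frac{1+\cos\tau}2\tan\frac\tau2=\frac{\sin\tau}2.
\]
Adding them yields $-\zeta\,\partial_\nu H\le H|\nu_z|\sin\tau$.
\end{proof}

\subsection{Proof of the rigidity theorem}

Put $w=\cos t-u$. Green's formula for $\cos t$ and the weak equation for
$u$ give, for every Lipschitz $\varphi$,
\begin{equation}\label{eq:weak-w}
 \int_\Omega(\nabla w\cdot\nabla\varphi-w\varphi)
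 =-\int_{\partial\Omega}\varphi\,\nu_z\sin t.
\end{equation}
Let $\chi_\varepsilon(\xi)=\min\{\xi_+/\varepsilon,1\}$. Take
$\varphi=H\chi_\varepsilon(w)$ on $\overline W$, extended by zero to
$\overline\Omega$. This function is Lipschitz because $H$ vanishes where
$r=r_0$ or $|t|=\pi$. Discard the nonnegative term
$\int H\chi_\varepsilon'(w)|\nabla w|^2$ and let
$\varepsilon\downarrow0$. Dominated convergence gives
\[
 \int_W(\nabla\zeta\cdot\nabla H-\zeta H)
 \le-\int_{\Gamma\cap\{\zeta>0\}}H\nu_z\sin t.
\]
Integrate by parts on the convex set $W$, using \eqref{eq:zeta-zero}.
By Lemma~\ref{lem:boundary},
\[
 \int_W\zeta(-\Delta H-H)
 \le-\int_{\Gamma\cap\{\zeta>0\}}
 \bigl(H\nu_z\sin t+\zeta\,\partial_\nu H\bigr)\le0.
\]
Lemma~\ref{lem:bulk} now forces $\zeta=0$.

The function $h=u-\cos t$ is thus nonnegative on $\overline W$, and
$\Delta h=-h\le0$ in $W$. The point $(0,z_0)$ belongs to $\overline W$.
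Since $u\le1$, we have $h(0,z_0)=0$.

If $z_-<z_0<z_+$, this point lies in $W$, and the strong maximum
principle gives $h=0$ in $W$. If $z_0=z_\pm$, then $\partial\Omega$
contains the flat ball $\{r\le r_0,\ t=0\}$. So $\Omega$ coincides with
a half-ball near $(0,z_0)$. Both $u$ and $\cos t$ satisfy the Neumann
condition on its flat face. After even reflection, $h$ is a nonnegative
solution in a full ball that vanishes at the center. The strong maximum
principle applies again. In either case, analyticity gives
$u=\cos t$ throughout $\Omega$.

Let $V(z)$ be the $(n-1)$-dimensional volume of the section of $\Omega$
at height $z$. It is locally Lipschitz on $(z_-,z_+)$. Testing the
equation for $u$ with functions of $z$ gives $(V\sin t)'=V\cos t$.
Hence $V'\sin t=0$ almost everywhere, and $V$ is constant. The sections
are balls centered on the axis, so $\Omega$ is a cylinder. This proves
Theorem~\ref{thm:rigidity}.\qed

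\section{Extrema on the axis}\label{sec:axis}

In Sections~\ref{sec:connected} and~\ref{sec:comparison} we scale so
that $\mu=1$, and we fix a nonzero invariant $u\in E_\mu$.

\subsection{Connectedness of a comparison set}\label{sec:connected}

\begin{lemma}\label{lem:connected}
Let $v\in C^2(\R^n)$ satisfy $\Delta v+v=0$, and suppose that
$\partial_\nu v\le0$ almost everywhere on $\partial\Omega$. Then
$\{x\in\Omega:u(x)<v(x)\}$ has at most one component.
\end{lemma}
\begin{proof}
Suppose that $U_1,U_2$ are distinct components, and put
$f_i=(v-u)\mathbf 1_{U_i}$. These functions are nonnegative. They are
Lipschitz, because $v-u$ is Lipschitz and vanishes on
$\Omega\cap\partial U_i$. Testing the equations for $v$ and $u$ with
$f_i$ gives
\[
 \int_\Omega\bigl(|\nabla f_i|^2-f_i^2\bigr)
 =\int_{\partial\Omega}f_i\,\partial_\nu v\le0.
\]
Choose $b>0$ so that $f=f_1-bf_2$ has mean zero. Since $U_1$ and $U_2$
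are disjoint, the Rayleigh quotient of $f$ is at most $1=\mu$. Hence
$f\in E_\mu$, and $f$ is analytic in $\Omega$. It equals $v-u$ on $U_1$,
and therefore everywhere. On $U_2$, however, $f<0<v-u$.
\end{proof}

\subsection{The cylindrical comparison function}\label{sec:comparison}

Let $J(r)$ be the constant multiple of $r^{-(n-3)/2}J_{(n-3)/2}(r)$ with
$J(0)=1$. As a function on $\R^n$ it is analytic and solves
$\Delta J+J=0$. Its radial derivative is a negative multiple of
$r^{-(n-3)/2}J_{(n-1)/2}(r)$. So $J'<0$ on $(0,j_{(n-1)/2,1})$.

Rayleigh's identity $\sum_kj_{\alpha,k}^{-2}=1/(4(\alpha+1))$
\cite[Section~15.51]{Watson} and Lemma~\ref{lem:radius} give
\[
 j_{(n-1)/2,1}^2>2(n+1)>A_n\ge R^2.
\]
Together with \eqref{eq:normal}, this shows that
\begin{equation}\label{eq:J}
 \partial_\nu J=J'(r)\nu_r\le0
 \quad\text{almost everywhere on }\partial\Omega.
\end{equation}
The inequality is strict on a set of positive measure, because
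$\int_{\partial\Omega}r\nu_r=(n-1)|\Omega|$. The length of $\Omega$
plays no role in \eqref{eq:J}.

\begin{proposition}\label{prop:axis}
The function $z\mapsto u(0,z)$ has no positive local maximum and no
negative local minimum in $(z_-,z_+)$.
\end{proposition}
\begin{proof}
Replacing $u$ by $-u$ if necessary, suppose that it has a positive local
maximum at $z_0$. Put $x_0=(0,z_0)$ and
\[
 h=u-u(x_0)J.
\]
Then $h$ is invariant, $\Delta h+h=0$, and $h(x_0)=0$. Also $h(0,z)\le0$
for $z$ near $z_0$.

We first show that $h$ does not vanish identically on the axis. Near
$x_0$, write $h=\sum_{k\ge0}h_k(z)r^{2k}$. The equation gives
\[
 2(k+1)(2k+n-1)h_{k+1}=-(h_k''+h_k).
\]
If $h_0=0$, then $h=0$ in $\Omega$, and so $u=u(x_0)J$. This contradicts
$\int_\Omega u=0$, since
$\int_\Omega J=-\int_{\partial\Omega}\partial_\nu J>0$. By analyticity,
$h(0,z_0\pm\varepsilon)<0$ for some small $\varepsilon>0$.

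By \eqref{eq:J} and Lemma~\ref{lem:connected}, a path in $\{h<0\}$ joins
$(0,z_0+\varepsilon)$ to $(0,z_0-\varepsilon)$. Let $K$ be the union of
its images under $O(n-1)$. Then $K$ is a compact subset of $\Omega$ on
which $h<0$. In particular $x_0\notin K$.

The set $K$ separates $x_0$ from infinity. To see this, let $\gamma$ be
the image of the path under the map $(y,z)\mapsto(|y|,z)$ into the
half-plane $\{r\ge0\}$. The curve $\gamma$ and its mirror image in
$\{r=0\}$ form a closed planar curve with winding number $\pm1$ about
$(0,z_0)$. Every path in the half-plane from $(0,z_0)$ to infinity must
therefore meet $\gamma$. It follows that every path in $\R^n$ from $x_0$
to infinity meets $K$.

Let $U$ be the component of $\R^n\setminus K$ containing $x_0$. It is
bounded, so it lies in the convex hull of $K$, which is a compact subset
of $\Omega$. Since $h<0$ on $\partial U$, the function
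$f=h_+\mathbf 1_U$ belongs to $H^1_0(\Omega)$. Testing the equation for
$h$ with $f$ gives $\int|\nabla f|^2=\int f^2$. On the other hand, $\mu=1$
is strictly smaller than the first Dirichlet eigenvalue of $\Omega$
\cite{Filonov}. Thus $f=0$.

We conclude that $h\le0$ and $\Delta h=-h\ge0$ in $U$, while $h(x_0)=0$.
The strong maximum principle gives $h=0$ in $U$. This contradicts $h<0$
on $\partial U$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $u$ has a local maximum at $x_0\in\Omega$. If $u(x_0)\le0$,
then $\Delta u=-\mu u\ge0$ near $x_0$. The strong maximum principle makes
$u$ locally constant, which is impossible for a nonzero eigenfunction.
So $u(x_0)>0$, and Proposition~\ref{prop:axis} shows that $x_0$ is not on
the axis. The same argument applies to $-u$. This proves (ii).

Now let $|u|$ attain its maximum at $(y_0,z_0)\in\overline\Omega$. If
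$y_0=0$, then (ii) shows that this point is a pole. If $y_0\ne0$, then
Lemma~\ref{lem:radius} gives $0<\mu|y_0|^2\le A_n$. By
Theorem~\ref{thm:rigidity}, $\Omega$ is a cylinder and $u$ depends only
on $z$. It is then a Neumann eigenfunction of the interval $(z_-,z_+)$.
Every eigenvalue of this interval is also an eigenvalue of $\Omega$, so
$u$ is its first nonconstant mode. This proves (i). In both alternatives
of (i) the maximum of $|u|$ is attained only on $\partial\Omega$, which
is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:long}]
Kr\"oger's theorem \cite{Kroger} states that every bounded convex domain
in $\R^n$ satisfies
$\mu\le4j_{(n-2)/2,1}^2/(\operatorname{diam}\Omega)^2$. Under
\eqref{eq:long}, it gives $\mu<p_n^2/R^2$.

Let $u\in E_\mu$, and let $\bar u$ be its average over $O(n-1)$. Then
$w=u-\bar u\in E_\mu$. It has mean zero on each section of constant $z$,
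and each such section is a ball of radius at most $R$. The Poincar\'e
inequality on these balls gives
\[
 \mu\int_\Omega w^2=\int_\Omega|\nabla w|^2
 \ge\frac{p_n^2}{R^2}\int_\Omega w^2.
\]
Hence $w=0$ and $u$ is invariant. For $n=3$ we have $j_{1/2,1}=\pi$ and
$p_3=1.8411\ldots$, so the right side of \eqref{eq:long} is
$1.706\ldots$.

For the last assertion, let $u\ne0$ be the projection of the initial
data onto $E_\mu$. The spectral theorem gives $e^{\mu t}(T-m)\to u$ in
$L^2(\Omega)$. On a Lipschitz domain, the heat semigroup at a positive
time is bounded from $L^2(\Omega)$ to $C(\overline\Omega)$. The
convergence is therefore uniform. Every accumulation point of the
maximizers of $|T-m|$ thus maximizes $|u|$, and is a pole by
Theorem~\ref{thm:main}.
\end{proof}

\subsection{Examples}

A long cylinder realizes the second alternative in
Theorem~\ref{thm:main}(i). The maximum modulus is attained on both end
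faces, so this exception cannot be removed.

The extremum of smaller modulus need not be confined to a pole. Let
$\Omega$ be the intersection of the unit ball in $\R^3$ with a narrow
circular cone whose vertex is the origin. For small aperture, separation
of variables shows that $E_\mu$ is spanned by
\[
 u(x)=\frac{\sin(k|x|)}{k|x|},
\]
where $k$ is the first positive root of $\tan k=k$. The maximum $1$ is
attained only at the vertex, which is a pole. The minimum
$\cos k=-0.217\ldots$ is attained on the whole spherical cap. Thus
Theorem~\ref{thm:rigidity} fails for the smaller extremum, and excluding
an interior extremum of that kind requires a different argument.

\end{document}
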